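# Exact Asymptotic Mass Transport in the 1D Fermi-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the final state of the sudden expansion of lattice fermions from states with definite site occupations, at any repulsive interaction and with all bound states included. For every finite cloud, the velocity distribution of the unbound atoms is exactly a sum of one-body and two-body terms. For large clouds, we also obtain the distribution of bound states in closed form. Quantum distillation then has a sharp threshold: a macroscopic doublon core survives only if the initial filling exceeds one, and its atom number is independent of the interaction. For clouds of singlons, the squared radial velocity is an explicit linear function of the initial spin correlations.

Integrable systems in one dimension (1D) have stable quasiparticles. When such a system is released into an empty lattice, the quasiparticles separate and their conserved distribution becomes visible in the density profile [1–3]. Expansions of this kind have been realized with cold atoms [4–6].

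For the 1D Fermi-Hubbard model (FHM), Scherg *et al.* [6] reported two effects. The first is quantum distillation [7,8], in which singlons (singly occupied sites) escape and leave doublons (doubly occupied sites) behind. The separation was observed, but no dense doublon core formed. The second is a reduced radial velocity at intermediate interactions, which depends on the initial spin configuration [9]. It was simulated for ten atoms, and its calculation from integrability was left open.

The obstacle is that the quench populates bound states of all sizes. Mei *et al.* [3] computed velocities for trapped ground states by neglecting them, and Ref. [10] treated two particles. Quench-action solutions at finite interaction exist for special dimerized states and rest on a conjectured overlap formula [11]. Generalized hydrodynamics [12,13], which describes distillation in the XXZ chain [14], needs the quasiparticle distribution as an input. The exact propagator of the FHM is known [15], but it is a multiple integral whose dimension grows with the atom number.

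In this work, we determine the quasiparticle distribution for the class of initial states used in Ref. [6], without computing overlaps. We follow the idea of string-charge duality, developed for Heisenberg chains [16,17], and cast the conserved charges of the FHM in a form whose expectation values can be evaluated exactly. This yields the asymptotic velocity and the yield of quantum distillation.

*Model.* We set the tunnel coupling, the lattice constant and $\hbar$ to one and consider

$$
H=-\sum_{x,\sigma}\big(c^\dagger_{x\sigma}c_{x+1\sigma}+\mathrm{h.c.}\big)+U\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow},\qquad U=4u>0, \tag{1}
$$

on the infinite chain. Initially the atoms occupy sites $1,\dots,L$, and the density matrix commutes with every $\hat n_x=\hat n_{x\uparrow}+\hat n_{x\downarrow}$. This includes all Fock states and their mixtures, and it allows entangled spins. The mean atom number is $N$.

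For $\operatorname{Im}z>0$ we write

$$
z=\cosh(\kappa+i\theta),\qquad \xi=e^{-\kappa-i\theta},\qquad G_l(z)=\frac{\xi^{\,l}}{\sqrt{z^2-1}}, \tag{2}
$$

with $\kappa>0$ and $0<\theta<\pi$. The lattice Green function $G_l$ extends analytically to the complement of $[-1,1]$. A subscript $n$ on $\kappa$ or $\theta$ denotes evaluation at $z_n=\Lambda+inu$ with real $\Lambda$, so that $\sinh\kappa_n\sin\theta_n=nu$. We also define $g_n(\Lambda)=-\partial_\Lambda\theta_n/2\pi$.

We use one input without proof, the standard scattering picture of the Bethe ansatz [1,18,19]. The bounded Bethe states of the infinite chain are complete. They consist of unbound atoms and of clusters of $2m$ atoms ($k$-$\Lambda$ strings), each of which eventually moves with its group velocity. Everything else is derived in the Supplemental Material.

An unbound atom has a rapidity $\lambda\in[-1,1]$ and speed $2|\lambda|$. An $m$-cluster has a real rapidity $\Lambda$ and speed $v_m=2|\cos\theta_m|/\cosh\kappa_m\le 1/(mu)$. If $\rho(\lambda)$ and $\sigma_m(\Lambda)$ are their mean number densities, the radial velocity is given by

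$$
Nv_{\rm r}^2\equiv\lim_{t\to\infty}\sum_x\frac{x^2\langle\hat n_x(t)\rangle}{t^2}
=4\int\lambda^2\rho\,d\lambda+\sum_{m\ge1}2m\int v_m^2\sigma_m\,d\Lambda . \tag{3}
$$

*Conserved probes.* For each $n\ge1$ we introduce a fictitious probe, made of one fermionic site $f_\sigma$ and a spin $\vec T$ of size $(n-1)/2$. Let $\vec\tau$ be the Pauli matrices on the empty and doubly occupied states of $f$, with $\tau^z=1-\hat n_f$. Let $D_f=(1-2\hat n_{f\uparrow})(1-2\hat n_{f\downarrow})$. The operator

$$
K=\frac1n\Big[\frac{1+D_f}{2}+2\,\vec T\cdot\vec\tau\Big] \tag{4}
$$

vanishes on singly occupied states and has eigenvalues $\pm1$ otherwise. The probe starts empty with maximal $T^z$ and visits the sites from left to right. At site $x$ it applies

$$
\mathcal L_x=VB_x,\qquad V=e^{i\theta_n(K-1)},\qquad B_x=e^{\alpha\sum_\sigma(f_\sigma^\dagger c_{x\sigma}-c_{x\sigma}^\dagger f_\sigma)}, \tag{5}
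$$

with $\cos\alpha=e^{-\kappa_n}$, in the gauge of Sec. S1. The complete sweep commutes with $H$. Writing $\langle\cdot\rangle_x$ for the expectation value after step $x$, we find

$$
X_n(\Lambda)=g_n(\Lambda)\sum_{x\ge1}\langle1-K\rangle_x , \tag{6}
$$

$$
\sigma_m(\Lambda)=X_{m+1}(\Lambda+iu)+X_{m+1}(\Lambda-iu)-X_m(\Lambda)-X_{m+2}(\Lambda). \tag{7}
$$

Both equations hold at finite $L$.

For $n=1$, Eq. (5) is a unitary form of Shastry's Lax operator [20]. Transfer matrices with $4n$-dimensional auxiliary spaces are known from $su(2|2)$ scattering theory [21,22], and we do not claim this family of charges as new. The advantage of the factorized form (5) is that the evolution of the probe can be solved.

*Unbound atoms.* Let $W_l$ count the initial singlet pairs at distance $l\ge1$, and let $W_0$ be half the initial doublon number:

$$
W_l=\sum_x\Big\langle\tfrac14\hat n_x\hat n_{x+l}-\vec S_x\cdot\vec S_{x+l}\Big\rangle,\qquad
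W_0=\tfrac12\sum_x\langle\hat n_{x\uparrow}\hat n_{x\downarrow}\rangle .
$$

For every finite cloud and every $U$,

$$
\rho(\cos\phi)=\frac{1}{\pi\sin\phi}\Big[N+8u\sum_{l\ge0}W_l\cos(l\phi)\operatorname{Im}G_l(\cos\phi+2iu)\Big], \tag{8}
$$

and the number of unbound atoms is

$$
N_{\rm u}=N-\frac4\pi\sum_{l\ge0}W_l\int_0^\pi d\theta_1\,e^{-2l\kappa_1}\tanh\kappa_1 . \tag{9}
$$

Although the atoms collide many times, no three-body or higher correlation of the initial state enters.

*Quantum distillation.* Consider independently occupied sites with spin densities $\nu_\sigma$, filling $\nu=\nu_\uparrow+\nu_\downarrow$ and doublon probability $p_d$. These may be piecewise continuous functions of $\zeta=x/L$, which accounts for a trap. Define

$$
P_2=\nu_\uparrow\nu_\downarrow+(p_d-\nu_\uparrow\nu_\downarrow)\tanh\kappa_n,\qquad P_0=P_2+1-\nu .
$$

Then

$$
\lim_{L\to\infty}\frac{X_n}{L}=g_n\int_0^1d\zeta\,\Big[1-(1-\nu)\frac{P_0^n+P_2^n}{P_0^n-P_2^n}\Big], \tag{10}
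$$

where the subtracted term equals $2P_2/n$ at $\nu=1$. Equations (7), (8) and (10) give the full asymptotic velocity distribution.

Let $N_{>n}$ be the number of atoms that end in clusters with $m>n$. Equation (10) implies

$$
\lim_{n\to\infty}\lim_{L\to\infty}\frac{N_{>n}}{L}=2\int_0^1d\zeta\,\max\{\nu(\zeta)-1,\,0\}. \tag{11}
$$

We call these atoms the core. Their velocity vanishes, and they sit on doubly occupied sites, because an $m$-cluster contains on average at most $1/(mu^2)$ singlons. The core therefore holds one doublon for each atom in excess of unit filling. This number depends neither on $U$ nor on the initial doublon fraction or spin polarization. A classical analog is the appearance of giant solitons above half filling in the box-ball system [23], whose "carrier" plays the role of our probe.

The central filling in Ref. [6] was estimated to be at most about $0.9$. For independently occupied sites, Eq. (11) excludes a permanent macroscopic core at this filling for any finite interaction. It does not exclude a transient contraction of the doublon cloud, since we take $t\to\infty$ first.

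*Asymptotic velocity and interaction effects.* Now let each of the $L=N$ sites hold one atom, in any spin state for which $w_l=\lim_{N\to\infty}W_l/N$ exists. The cluster densities are

$$
\lim_{N\to\infty}\frac{\sigma_m(\Lambda)}{N}=\frac{2u}{\pi}\sum_{l\ge1}w_l\,\big|G_l(z_m)-G_l(z_{m+2})\big|^2 . \tag{12}
$$

Inserting Eqs. (8) and (12) into Eq. (3) gives

$$
v_{\rm r}^2=2-\sum_{l\ge1}\chi_l(U)\,w_l , \tag{13}
$$

$$
\begin{aligned}
\chi_l={}&-\frac{32u}{\pi}\int_0^\pi d\phi\,\cos^2\phi\,\cos(l\phi)\operatorname{Im}G_l(\cos\phi+2iu)\\
&-\frac{4u}{\pi}\sum_{m\ge1}m\int d\Lambda\,v_m^2\,\big|G_l(z_m)-G_l(z_{m+2})\big|^2 .
\end{aligned}
$$

This solves the problem posed in Ref. [6] for large clouds. Random spins have $w_l=1/4$. The Néel state has $w_l=1/2$ for odd $l$ and $w_l=0$ for even $l$.

At strong coupling, any finite cloud without doublons, with or without holes, obeys

$$
v_{\rm r}^2=2-\frac{24W_1-4W_2}{NU^2}+O(U^{-4}),\qquad
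\frac{E_{\rm int}}{N}=\frac{4W_1}{NU}+O(U^{-3}), \tag{14}
$$

where $E_{\rm int}$ is the final interaction energy. In a large cloud at unit filling, $v_{\rm r}^2\simeq2-5/U^2$ for random spins and $v_{\rm r}^2\simeq2-12/U^2$ for the Néel state. The former gives $v_{\rm r}\simeq1.41$ at $U=20$. This is consistent with the measured value $1.40(6)$ [6], although the error bar does not resolve the correction.

For a Fock state, $2W_1$ is the number of domain walls. Equation (14) thus explains the approximate dependence of $v_{\rm r}$ on domain walls and interaction energy found numerically [6,9]. It also shows that $v_{\rm r}$ is not a function of $E_{\rm int}$ alone, because next-nearest neighbors contribute at the same order.

*Summary and Outlook.* We obtained the distribution of unbound atoms for arbitrary finite clouds, and that of all bound states for two classes of large clouds. They determine the radial velocity at any interaction and place the threshold for permanent distillation at unit filling. For finite clouds, Eqs. (6) and (7) remain exact, but we have no closed form for the bound states. The time needed to form the core and its spatial profile remain open. Equation (8) could be tested with a few atoms in a quantum-gas microscope.

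---

## Supplemental Material

### S1. Bethe states on the infinite chain

After the substitution $c_x\to(-i)^xc_x$, and up to a multiple of the atom number,

$$
H=\sum_x\big[h(c_x,c_{x+1})+u(D_x-1)\big],\qquad h(a,b)=i\sum_\sigma(a_\sigma^\dagger b_\sigma-b_\sigma^\dagger a_\sigma),
$$

with $D_x$ defined like $D_f$. A plane wave $y^{-x}$ has kinetic energy $-i(y-1/y)$ and rapidity $\lambda=(y+1/y)/2$. For $x_1\le\dots\le x_N$, a Bethe wave function is a sum over permutations of products of plane waves, with amplitudes rational in the $y_j$.

Unbound atoms have $|y|=1$. Clusters arise by continuing the $y_j$ to string values [18,19]. An $m$-cluster with rapidity $\Lambda'$ and $\xi'=\xi(\Lambda'+imu)$ consists of:

- two end values, $y=1/\xi'$ and $y=\bar\xi'$;
- $m-1$ pairs $(y,1/y)$ with $\lambda=\Lambda'+i(m-2j)u$, where $j=1,\dots,m-1$.

Its momentum is $-2\theta_m$, and its energy under Eq. (1) is $4\sqrt{\sin^2\theta_m+m^2u^2}$. The momentum derivative gives $v_m$. The derivative with respect to $U$ gives $m\tanh\kappa_m$ doublons, leaving $2m(1-\tanh\kappa_m)\le1/(mu^2)$ singlons.

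### S2. Conserved probe operators

#### 1. Definition

We fix $n$ and $\Lambda$, drop the subscript $n$, and set $\gamma=\cos\alpha=e^{-\kappa}$ and $s=\sin\alpha$. Then

$$
BfB^\dagger=\gamma f-sc,\qquad BcB^\dagger=\gamma c+sf,\qquad s^2\sin\theta=2\gamma nu . \tag{S1}
$$

Label the probe states $|n_f,k\rangle$, with $\hat k=(n-1)/2-T^z$. The sum of the atom number and the probe charge $\hat Q=\hat n_f+2\hat k$ is conserved. The states $|0,0\rangle$ and $|2,n-1\rangle$ have $K=1$. In the block $\{|0,k\rangle,|2,k-1\rangle\}$, with $1\le k\le n-1$,

$$
K=\begin{pmatrix}1-2k/n&\beta_k\\ \beta_k&2k/n-1\end{pmatrix},\qquad \beta_k=\frac2n\sqrt{k(n-k)} . \tag{S2}
$$

The off-diagonal elements of $V$ in this block have modulus $\beta_k\sin\theta>0$.

A probe of charge $Q$ that passes an empty site without emitting is multiplied by $\mathcal M_Q=V\gamma^{\hat n_f}$. For $Q\ge1$, this contraction has spectral radius below one. Otherwise $V$ would have an eigenvector $|0,k\rangle$ with $k\ge1$, contradicting Eq. (S2). To the right of the cloud, the probe therefore returns to $|0,0\rangle$ exponentially fast, and

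$$
\lim_{R\to\infty}\mathcal L_R\cdots\mathcal L_{-R}\,|0,0\rangle\otimes|\psi\rangle=|0,0\rangle\otimes A_n(\Lambda)|\psi\rangle
$$

defines a number-conserving isometry $A_n(\Lambda)$.

#### 2. Commutation with the Hamiltonian

Let $H^{(x)}$ be $H$ with the bond $h(c_x,c_{x+1})$ replaced by

$$
\gamma h(c_x,c_{x+1})+s\,h(f,c_x)+s\,h(VfV^\dagger,c_{x+1})+uD_f-2\gamma\sin\theta\,K .
$$

We show that

$$
\mathcal L_xH^{(x-1)}\mathcal L_x^\dagger=H^{(x)} . \tag{S3}
$$

By Eq. (S1), conjugation maps $h(c_{x-1},\gamma c_x-sf)$ to $h(c_{x-1},c_x)$. It maps $h(c_x,c_{x+1})$ to $h(\gamma c_x+sVfV^\dagger,c_{x+1})$. This accounts for all terms involving the neighboring sites.

For the remaining terms, write $c=c_x$ and $\partial O=-i[h(f,c),O]$, so that $BOB^\dagger=e^{\alpha\partial}O$. Since $f$ connects $K=0$ only with $K=\pm1$,

$$
h(V^{\pm1}fV^{\mp1},c)=\cos\theta\,h(f,c)\pm\sin\theta\,\partial K .
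$$

As $V$ commutes with $K$ and $D_f$, Eq. (S3) reduces to

$$
s\sin\theta\,(e^{\alpha\partial}+1)\,\partial K+(e^{\alpha\partial}-1)\big[u(D_f+D_c)-2\gamma\sin\theta\,K\big]=0 .
$$

Decompose each operator into components $O_\omega$ with $\partial^2O_\omega=-\omega^2O_\omega$. It suffices to show that

$$
\omega s\sin\theta\cos\tfrac{\omega\alpha}{2}\,K_\omega+\sin\tfrac{\omega\alpha}{2}\,\big[u(D_f+D_c)-2\gamma\sin\theta\,K\big]_\omega=0 . \tag{S4}
$$

The quadratic operators $\vec\tau$ contain only $\omega=0,2$, and the quartic operators $D$ contain $\omega=0,2,4$. A rotation by $\pi/2$ exchanges $D_f$ and $D_c$. Hence $D_f+D_c$ contains only $\omega=0,4$, and $D_f-D_c$ contains only $\omega=2$.

For $\omega=0$, Eq. (S4) is trivial. For $\omega=2$, its two $K$ terms cancel. For $\omega=4$, we have $K_4=(D_f+D_c)_4/4n$, and the coefficient of $(D_f+D_c)_4$ is

$$
\frac{s\sin\theta\,(\gamma^2-s^2)}{n}+2s\gamma\Big(u-\frac{\gamma\sin\theta}{2n}\Big)=s\Big(2\gamma u-\frac{s^2\sin\theta}{n}\Big),
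$$

which vanishes by Eq. (S1). This proves Eq. (S3).

Far from the atoms, with the probe in $|0,0\rangle$, the modified bond adds the same constant on either side of the cloud. Therefore $[H,A_n(\Lambda)]=0$.

#### 3. Eigenvalues

For one atom, the probe amplitude $\varphi$ and the outgoing wave $\psi'$ obey

$$
\varphi_x=e^{-i\theta}(\gamma\varphi_{x-1}+s\psi_x),\qquad \psi_x'=\gamma\psi_x-s\varphi_{x-1}.
$$

The plane wave $y^{-x}$ is thus multiplied by

$$
b(y)=-e^{-i\theta}\,\frac{y-\bar\xi}{1-\xi y}. \tag{S5}
$$

A wave packet of Bethe states with all $|y_j|=1$ and distinct velocities separates into single atoms. The probe relaxes between them, and $A_n$ commutes with the time evolution. The eigenvalue of $A_n$ is therefore $\prod_jb(y_j)$.

This formula extends to clusters. The probe moves atoms only to the right. In $A_n\Psi$ at a given configuration, infinite sums therefore arise only from atoms picked up to the left of the first occupied site. For each plane wave they are geometric series $\sum_d(Y\mathcal M_Q)^d$, where $Y$ is the product of the $y_j$ of the $Q\ge1$ atoms picked up so far. The eigenvalue equation is thus an identity between rational functions of the $y_j$.

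At given string values, $\det(1-Y\mathcal M_Q)$ vanishes at most for isolated $\Lambda$. For $Y=1$ this follows from the spectral radius. For $Y\ne1$ it follows because $\mathcal M_Q$ is analytic in $\Lambda$ and tends to a projector as $\Lambda\to+\infty$. Plane waves whose amplitudes vanish at the string values then drop out. The surviving ones have $|Y|\le1$, since $\Psi$ is bounded, so their series converge. The eigenvalue is again $\prod_jb(y_j)$, for all $\Lambda$ by continuity.

We evaluate this product with the identities

$$
(1-\xi y)(1-\xi/y)=2\xi(z-\lambda),\qquad (\xi'-\xi)(1-\xi\xi')=2\xi\xi'(z-z'),
$$

where $z'=\Lambda'+imu$. For one $m$-cluster the result is

$$
\frac{\bar\xi'}{\xi'}\,\frac{F}{\bar F}\,\prod_{j=1}^m\frac{\Lambda-\Lambda'-i(n+m-2j)u}{\Lambda-\Lambda'+i(n+m-2j)u},\qquad F=\frac{1-\xi\xi'}{1-\xi\bar\xi'} . \tag{S6}
$$

The factors with $j\ge n$ cancel among themselves.

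### S3. Extracting the rapidity distributions

Define $X_n=\langle A_n^\dagger\partial_\Lambda A_n\rangle/2\pi i$. Differentiating the sweep gives a sum over $x$ of

$$
\mathcal L_x^\dagger\partial_\Lambda\mathcal L_x=i(\partial_\Lambda\theta)\,B_x^\dagger(K-1)B_x-i(\partial_\Lambda\alpha)\,h(f,c_x),
$$

evaluated just before step $x$. The last term changes the occupation of a site that has not yet been visited, so its expectation value vanishes. This proves Eq. (6).

We now evaluate $X_n$ in the Bethe basis. Let $C(w)=(1+w)/(1-w)$. By Eq. (S5), an unbound atom contributes $\operatorname{Re}[iG_0(z_n)C(\xi y)]/2\pi$. The factor $F/\bar F$ contributes the same expression with $C(\xi y)$ replaced by $C(\xi\bar\xi')-C(\xi\xi')$. By Poisson's formula, this is the integral of $C(\xi y)$ over a real measure on $|y|=1$. That measure is independent of $n$ and odd under $y\to\bar y$. Hence

$$
X_n=\frac{\operatorname{Re}\Phi(z_n)}{2\pi}+\sum_m\Gamma_{n-1,m}*\sigma_m,\qquad
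\Phi(z)=iG_0(z)\int C(\xi y)\,d\tilde\rho(y). \tag{S7}
$$

Here $\tilde\rho$ is a real measure whose projection onto $\lambda=\operatorname{Re}y$ is $\rho$, the star denotes convolution, and

$$
\Gamma_{n,m}=\sum_{j=1}^{\min(n,m)}a_{n+m+1-2j},\qquad a_p(\Lambda)=\frac{pu/\pi}{\Lambda^2+p^2u^2}.
$$

The first term of Eq. (S7) is a decaying harmonic function of $z_n$. Its Fourier transform depends on $n$ only through $e^{-nu|\omega|}$. The transform of $\Gamma_{n,m}$ is

$$
\frac{e^{-|n-m|u|\omega|}-e^{-(n+m)u|\omega|}}{2\sinh u|\omega|}.
$$

Taking the second difference in $n$ gives

$$
\hat\sigma_m=2\cosh(u\omega)\,\hat X_{m+1}-\hat X_m-\hat X_{m+2}. \tag{S8}
$$

This is Eq. (7), with the shifted terms understood as boundary values of the analytic continuation. Integrating Eq. (S7), with $M_m=\int\sigma_m\,d\Lambda$, yields

$$
2\int X_n\,d\Lambda=N_{\rm u}+2\sum_m\min(m,n-1)\,M_m . \tag{S9}
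$$

For $n=1$, only the first term of Eq. (S7) is present. We have $G_0(\lambda\pm i0)=\mp i/\sqrt{1-\lambda^2}$, and $\operatorname{Re}C$ is the Poisson kernel. The real part of the jump of $\Phi$ across $[-1,1]$ is therefore $2\pi\rho$, so that

$$
\rho(\lambda)=2\operatorname{Re}\big[X_1(\lambda-iu+i0)-X_1(\lambda-iu-i0)\big]. \tag{S10}
$$

### S4. Unbound atoms in a finite cloud

Terms that change $\hat n_x$ have zero expectation value. Dropping them, the map $O\to B_x^\dagger OB_x$ acts as

$$
\begin{aligned}
\hat n_f&\to\gamma^2\hat n_f+s^2\hat n_x,\qquad \vec S_f\to\gamma^2\vec S_f+s^2\vec S_x,\qquad \tau^\pm\to\gamma^2\tau^\pm,\\
\hat d_f&\to\gamma^4\hat d_f+s^4\hat d_x+2\gamma^2s^2\big(\tfrac14\hat n_f\hat n_x-\vec S_f\cdot\vec S_x\big),
\end{aligned} \tag{S11}
$$

where $\hat d=\hat n_\uparrow\hat n_\downarrow$. The last rule follows by expanding the pair operator $(\gamma f_\downarrow+sc_\downarrow)(\gamma f_\uparrow+sc_\uparrow)$, whose cross term annihilates a singlet.

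For $n=1$, the unitary $V$ commutes with $\hat n_f$, $\vec S_f$ and $\hat d_f$, and $1-K=\hat n_f-2\hat d_f$. Iterating Eq. (S11) and summing over $x$ gives

$$
\sum_x\langle\hat n_f\rangle_x=N,\qquad (1-\gamma^4)\sum_x\langle\hat d_f\rangle_x=2s^4\sum_{l\ge0}W_l\gamma^{2l}.
$$

From Eq. (2),

$$
\frac{s^4}{1-\gamma^4}=\tanh\kappa,\qquad g_n=-\frac{\operatorname{Im}G_0(z_n)}{2\pi},\qquad g_n\gamma^{2l}\tanh\kappa_n=\frac{nu}{2\pi}|G_l(z_n)|^2 . \tag{S12}
$$

It follows that

$$
X_1=Ng_1-\frac{2u}{\pi}\sum_{l\ge0}W_l\,G_l(\Lambda+iu)\,G_l(\Lambda-iu). \tag{S13}
$$

The jump of $G_l$ at $\lambda=\cos\phi$ is $-2i\cos(l\phi)/\sin\phi$. Equation (S10) now gives Eq. (8), and Eq. (S9) gives Eq. (9).

### S5. Large clouds

#### 1. A uniform bound

We first control the steps outside the cloud. Below, $C$ denotes constants that depend only on $n$ and $u$. By Eq. (S1), $\gamma\le C\sin\theta$ and $s^2\ge1/C$.

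In block $k$ of the probe density matrix, let $e_k$ and $d_k$ be the populations of $|0,k\rangle$ and $|2,k-1\rangle$, and let $o_k$ be their coherence. These refer to the moment just before $V$ acts, and primes refer to the moment just after.

The unitary $V$ increases $|o_k|$ by at most $C\sin\theta$, and the next $B$ multiplies it by $\gamma^2$. Hence $|o_k|\le C\sin\theta$ at all steps, and each step changes $\langle\hat k\rangle$ by at most $C\sin^2\theta$. After the first empty site,

$$
\langle\hat Q\rangle_{L+1}\le C\min(L\sin^2\theta,\,1).
$$

Each further site lowers $\langle\hat Q\rangle$ by $s^2\langle\hat n_f\rangle$, so $\sum_{x>L}\langle\hat n_f\rangle_x\le C\langle\hat Q\rangle_{L+1}$. The triangle inequality gives $\beta_k\sin\theta\sqrt{e_k}\le\sqrt{d_k}+\sqrt{d_k'}$, which bounds the populations $e_k$ as well. Since $1-K$ annihilates $|0,0\rangle$,

$$
\sum_{x>L}\langle1-K\rangle_x\le C\min(L,\,\sin^{-2}\theta). \tag{S14}
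$$

These steps therefore do not contribute to $\lim X_n/L$ at fixed $\Lambda$, and $0\le X_n/L\le Cg_n$. Pointwise convergence of $X_n/L$ then implies convergence in $L^1$. By Eq. (S8) and Lévy's continuity theorem, each $\sigma_m/L$ converges weakly. Clusters with $m>M$ contribute at most $N/(Mu)^2$ to Eq. (3), so the limit also commutes with that sum.

#### 2. Initial states with doublons

For independent sites, the probe evolves under a sequence of quantum channels. Conservation of charge and $S^z$ keeps its state diagonal apart from the $o_k$. We determine the stationary state at fixed site probabilities.

The step $B$ preserves the distribution of $\hat k$, so in a stationary state $V$ must preserve it too. Block $k$ is the only connection between the values $k-1$ and $k$. Hence $e_k'=e_k$ and $d_k'=d_k$. Since $V$ preserves the determinant of the block, $|o_k'|=|o_k|$. Stationarity also requires $o_k=\gamma^2o_k'$, so both coherences vanish.

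The state is thus diagonal and commutes with $V$, which forces $e_k=d_k$. It is also stationary under $B$ alone. For each $k$, the distribution of $f$ is then the unique fixed point of Eq. (S11). Its probabilities of zero and double occupancy are $P_0$ and $P_2$.

The condition $e_k=d_k$ makes the probability of $k$ proportional to $P_2^kP_0^{n-1-k}$. As $K$ is traceless in each block, only $|0,0\rangle$ and $|2,n-1\rangle$ contribute to its mean:

$$
\langle K\rangle=\frac{P_0^n+P_2^n}{\sum_{k=0}^{n-1}P_2^kP_0^{n-1-k}}=(1-\nu)\frac{P_0^n+P_2^n}{P_0^n-P_2^n}. \tag{S15}
$$

If $P_0=P_2=0$, every stationary state has $\langle K\rangle=0$, in agreement with the limit of this formula.

Now average the probe state over a window of $L'$ sites around a continuity point $\zeta$, with $L'\to\infty$ and $L'/L\to0$. One application of the local channel changes this average by $O(1/L')+o(1)$. Every limit point is therefore stationary. Together with Eq. (S14), this proves Eq. (10).

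Equation (S15) obeys

$$
0\le\langle K\rangle-|1-\nu|\le\frac{2\min(P_0,P_2)}{n}\le\frac1n .
$$

Define $\epsilon_n=\lim_{L\to\infty}L^{-1}\sum_{m>n}2(m-n)M_m$. By Eq. (S9), $\epsilon_n=\lim(N-2\int X_{n+1}\,d\Lambda)/L$. Since $\int g_n\,d\Lambda=1/2$,

$$
0\le\epsilon_n-2\int_0^1d\zeta\,\max\{\nu-1,0\}\le\frac1{n+1}.
$$

Finally, $\lim_LN_{>n}/L=\epsilon_n+n(\epsilon_n-\epsilon_{n+1})$. The last term tends to zero because $\epsilon_n$ is convex and convergent. This proves Eq. (11).

#### 3. Initial states without doublons

The operators $K^2=1-\hat n_f+2\hat d_f$, $nK-K^2=2\vec T\cdot\vec\tau$ and $\vec S_f$ commute with $V$ for all $n$. On a singly occupied site, Eq. (S11) gives

$$
nK-K^2\to\gamma^2(nK-K^2),\qquad K^2\to\gamma^4K^2+\gamma^2s^2\big(1-4\vec S_f\cdot\vec S_x\big).
$$

The first quantity decays exponentially along the cloud. In the second rule, iteration replaces $\vec S_f$ by $s^2\sum_{l\ge1}\gamma^{2l-2}\vec S_{x-l}$. These are operator relations, so they also hold for entangled spins. The spatial average of $\langle K\rangle_x$ therefore tends to $(4/n)\tanh\kappa\sum_lw_l\gamma^{2l}$. By Eq. (S12),

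$$
\lim_{N\to\infty}\frac{X_n}{N}=g_n-\frac{2u}{\pi}\sum_{l\ge1}w_l\,G_l(\Lambda+inu)\,G_l(\Lambda-inu).
$$

In Eq. (7), the terms $g_n$ cancel. The four remaining products combine into $|G_l(z_m)-G_l(z_{m+2})|^2$, which proves Eqs. (12) and (13).

### S6. Strong coupling

At large $|z|$, $G_l(z)=2^{-l}z^{-l-1}[1+O(z^{-2})]$. For $W_0=0$, Eq. (8) becomes

$$
\pi\sqrt{1-\lambda^2}\,\rho(\lambda)=N-\frac{W_1\lambda^2}{u^2}+\frac{W_2(2\lambda^2-1)}{4u^2}+O(Nu^{-4}).
$$

The unbound atoms thus contribute $2N-3W_1/(2u^2)+W_2/(4u^2)$ to Eq. (3). The number of bound atoms is $W_1/(2u^2)+O(Nu^{-4})$. Their speeds are at most $1/u$, so they contribute only $O(Nu^{-4})$. Since $\tanh\kappa_m=1-O(u^{-2})$, each bound pair carries the interaction energy $U$ to leading order. This gives Eq. (14).

### S7. Independent checks

For a single doublon and $n\ge2$, let $\Sigma$ be the probe density matrix in block $k=1$ before $V$, summed over $x$. It solves

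$$
\Sigma=s^4|2,0\rangle\langle2,0|+\gamma^{\hat n_f}V\Sigma V^\dagger\gamma^{\hat n_f},
$$

so $\Sigma$ is $\tanh\kappa$ times the identity. Hence $\sum_x\langle1-K\rangle_x=\sum_x\langle\hat n_f\rangle_x=2$ and $X_n=2g_n$. Equations (7) and (S13) then give $\sigma_1=2g_1\tanh\kappa_1$ and $\sigma_{m\ge2}=0$. This matches the two-body solution, in which the total momentum is uniformly distributed and the normalized bound state has weight $\tanh\kappa_1$ at zero separation.

For a band insulator, $W_0=L/2$ and $W_l=L-l$ for $1\le l<L$. The extensive terms in Eq. (9) cancel, as Eq. (11) requires, and

$$
\lim_{L\to\infty}N_{\rm u}=\frac1\pi\int_0^\pi\frac{d\theta_1}{\sinh\kappa_1\cosh\kappa_1}\simeq\frac{8}{U^2}\quad(U\gg1).
$$

Perturbation theory gives the same value: each of the two edges breaks a doublon with probability $2/U^2$ and releases two atoms.
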